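\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fthm}{Theorem}
\renewcommand{\thefthm}{\Alph{fthm}}
\newtheorem{fcor}[fthm]{Corollary}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\bI}{\mathbf I}
\newcommand{\bU}{\mathbf U}
\newcommand{\bv}{\mathbf v}
\newcommand{\bO}{\mathbb O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Wa}{W_{\mathrm{aff}}}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Global $F$-regularity and standard monomials\\ for semi-infinite Richardson varieties}
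\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every Richardson variety of a semi-infinite flag variety is projectively normal and arithmetically Cohen-Macaulay in every characteristic, and globally $F$-regular in every positive characteristic. This covers Drinfeld's spaces of quasi-maps to $G/B$ and their Schubert varieties in each fixed degree. The varieties form flat families over $\Z$, and their section rings for strictly dominant weights are Koszul.
\end{abstract}

\section*{Introduction}

Let $G$ be a simply connected simple algebraic group with flag variety $X$. The spaces $\sQ(\beta)$ of quasi-maps $\P^1\to X$ of degree $\beta$ are finite-dimensional models of the semi-infinite flag variety \cite{FM}. Over $\C$, Braverman and Finkelberg \cite{BF} proved that they are normal. Kato \cite{Kat18} proved, again over $\C$, that the Schubert varieties $\sQ(w)$ of the ind-scheme $\varinjlim\sQ(\beta)$ are projectively normal. He also computed the cohomology of their line bundles and obtained a Demazure character formula.

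Each $\sQ(w)$ is a union of projective varieties $\sQ(v,w)$, the semi-infinite Richardson varieties, and one wants the same results for these. The strongest results we know of are Kato's. In characteristic zero, $\sQ(v,w)$ is normal \cite{Kat21} and has rational singularities \cite{Kat25}. In characteristic $p\ne2$, it is Frobenius split, hence weakly normal; its nef line bundles $\cO(\lambda)$ have no higher cohomology, and their sections are described through extremal weight modules \cite{Kat21}. Normality is obtained there only for $p\gg0$, and $p=2$ is excluded throughout.

This paper removes all restrictions on the characteristic, and establishes for $\sQ(v,w)$ and its coordinate rings the stronger properties that are familiar for ordinary Richardson varieties.

To state the results, let $k$ be any algebraically closed field. Let $\Lambda\supset\Lambda_+$ be the weight lattice and the set of dominant weights, $\varpi_i$ the fundamental weights, and $\Wa$ the affine Weyl group with its semi-infinite Bruhat order $\preceq$. For $v\preceq w$, the variety $\sQ(v,w)$ is the closure of the set of maps $\P^1\to X$ that satisfy a Schubert condition $w$ at $0$ and an opposite Schubert condition $v$ at $\infty$ (\S\ref{sec:R}). For $w$ in the finite Weyl group $W$, the variety $\sQ(t_\beta,w)$ is $\sQ(w)\cap\sQ(\beta)$. We set
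$$S(v,w):=\bigoplus_{\lambda\in\Lambda_+}H^0(\sQ(v,w),\cO(\lambda)).$$

\begin{fthm}[$\doteq$ Theorems \ref{Freg}, \ref{mult} and \ref{overZ}]\label{A}
For all $v\preceq w$ in $\Wa$ and in every characteristic:
\begin{enumerate}
\item $\sQ(v,w)$ and $S(v,w)$ are normal and Cohen-Macaulay. In positive characteristic, $\sQ(v,w)$ is globally $F$-regular and $S(v,w)$ is strongly $F$-regular. In characteristic zero, both have rational singularities;
\item $S(v,w)$ is generated by the spaces $H^0(\sQ(v,w),\cO(\varpi_i))$, so that $\sQ(v,w)$ is projectively normal;
\item for $\lambda\in\Lambda_+$, we have $H^{>0}(\sQ(v,w),\cO(\lambda))=0$, and the restriction of global sections to any Richardson subvariety is surjective;
\item $\sQ(v,w)$ is the base change to $k$ of a flat projective $\Z$-scheme that does not depend on $k$.
\end{enumerate}
\end{fthm}

\begin{fthm}[$\doteq$ Theorems \ref{Koszul} and \ref{overZ}]\label{B}
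For strictly dominant $\lambda$, the ring $\bigoplus_{n\ge0}H^0(\sQ(v,w),\cO(n\lambda))$ is Koszul. In it, the ideal of every Richardson subvariety is generated in degree one.
\end{fthm}

Theorem \ref{char} gives a formula, independent of $k$, for the character of $H^0(\sQ(v,w),\cO(\lambda))$. Theorem \ref{A} also yields the vanishing theorem of \cite{Kat18} at a fixed degree, in a range that does not depend on $\lambda$.

\begin{fcor}[$=$ Corollary \ref{limit}]\label{C}
Let $w\in W$ and $\beta\in Q^\vee_+$, and suppose that $c:=\min_j\pr\beta{\alpha_j}+\ell(w)-\ell(w_0)\ge0$. For every $\lambda\in\Lambda$ we have
$$H^i(\sQ(t_\beta,w),\cO(\lambda))=0\qquad(1\le i\le c),$$
and $H^0$ vanishes unless $\lambda\in\Lambda_+$. Hence $\varprojlim_\beta H^i(\sQ(t_\beta,w),\cO(\lambda))$ vanishes unless $i=0$ and $\lambda\in\Lambda_+$. In that case its graded dual has the character of the Demazure module $W(\lambda)_w$ of {\rm\cite{Kat18}}, whatever $k$ is.
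\end{fcor}

So the Demazure recursion and the difference equations of \cite[Theorem A]{Kat18} hold over every $k$. The range of $i$ is sharp for $G=SL_2$, where $\sQ(t_\beta,w)\cong\P^{c+1}$.

Parts of the above were known: normality and rational singularities of $\sQ(v,w)$ in characteristic zero, and Theorem \ref{A} 3) for $p\ne2$, where \cite{Kat21} also overlaps with 2). We reprove these, without using quantum groups. Straightening laws were known for some parabolic quasi-map spaces, for instance in \cite{SoSt,Mov}. We do not prove that the multigraded ring $S(v,w)$ is Koszul, nor Theorem \ref{B} for singular $\lambda$.

The proofs build on several earlier ideas. The approximation of quasi-map spaces by slices in affine Schubert varieties, in low degrees, is due to Braverman and Finkelberg \cite{BF}. Proposition \ref{compare} extends a description of trigonometric zastava in \cite{FKRD}; see also \cite{HY}. Proposition \ref{product} adapts the argument of \cite{KWY}; over $\C$, slices of $\sQ(v,w)$ are studied in \cite{Kat25}. Section \ref{sec:SMT} adapts the degeneration of the diagonal used by Brion and Lakshmibai \cite{BL}. The main new steps are Theorem \ref{split}, which transports a Frobenius splitting through the approximation, and Proposition \ref{key}. The latter is needed because open semi-infinite Richardson varieties are singular, so the proofs of $F$-regularity in \cite{LRT,KS} do not apply.

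Section \ref{sec:prep} collects the results that we quote. Section \ref{sec:R} defines the Richardson varieties and compares them with those of the affine flag variety. Sections \ref{sec:split}--\ref{sec:SMT} treat positive characteristic: first the splitting and normality, then $F$-regularity, then coordinate rings. Section \ref{sec:Z} passes to $\Z$ and to characteristic zero.

\section{Preparatory materials}\label{sec:prep}

Varieties are reduced schemes of finite type over $k$. Subsets carry their reduced structure unless we say otherwise.

\subsection{Generality}

Let $B=HN$ and $B^-=HN^-$ be opposite Borel subgroups of $G$, all defined over $\Z$, and let $X=G/B$. The simple roots are $\alpha_1,\dots,\alpha_r$, and $\rho=\sum\varpi_i$. The Weyl group $W$ has identity $e$ and longest element $w_0$. Let $Q^\vee$ be the coroot lattice and $Q^\vee_+$ the monoid spanned by the simple coroots. For $\gamma\in Q^\vee$, put $\gamma_i:=\pr\gamma{\varpi_i}$. We write $\mu\gg0$ if all $\pr\mu{\alpha_i}$ are large enough.

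Let $V_i$ be the Weyl module with a highest weight vector $\bv_i$ of weight $\varpi_i$. The map $g\mapsto(g\bv_i)_i$ embeds $G/N$ as a closed subvariety of $\prod(V_i\setminus\{0\})$, and $X$ in $\prod\P(V_i)$. It identifies $B^-$ with the part of $G/N$ where the coefficient of each $\bv_i$ is nonzero. Since $N$-torsors on affine schemes are trivial, $G(A)\to(G/N)(A)$ is surjective for every $k$-algebra $A$.

We represent $x=ut_\gamma\in\Wa=W\ltimes Q^\vee$ by $\dot x=\dot uz^\gamma\in G(\!(z)\!)$, often omitting the dot. Put $\ell^{\infty/2}(x):=\ell(u)-2\pr\gamma\rho$. Let $T:=H\times\Gm$, where $\Gm$ acts by loop rotation.

\subsection{Frobenius splittings}

Suppose that $\mathrm{char}\,k=p>0$. An additive map $\varphi$ is $p^{-d}$-linear if $\varphi(a^{p^d}b)=a\varphi(b)$. A splitting is a $p^{-1}$-linear endomorphism of the structure sheaf with $\varphi(1)=1$. A closed subscheme is compatible if $\varphi$ preserves its ideal sheaf. We use the following facts.

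\begin{itemize}
\item[(F1)] Compatible subschemes are reduced. Their unions, scheme-theoretic intersections and irreducible components are compatible. So is the closure of a compatible subvariety of a dense open subset \cite[Ch.~1]{BK}.
\item[(F2)] On a normal variety, a splitting is a section of $\omega^{1-p}$. It therefore extends across closed subsets of codimension at least two, and on an irreducible projective variety it is determined by its divisor. The coefficients of $\dv\varphi$ are at most $p-1$, with equality exactly along the compatible prime divisors \cite[Ch.~1]{BK}. Hence, if the components of $\dv c$ are compatible and have multiplicity less than $p^d$, then $s\mapsto\varphi^d(s/c)$ is regular.
\item[(F3)] A normal variety is globally $F$-regular if, for each effective divisor $C$, the map $\cO\to F^d_*\cO(C)$ splits for $d\gg0$. It suffices to have one such splitting for one $C$ whose complement is affine and strongly $F$-regular \cite[Theorem 3.9]{ScSm}. A finitely generated domain $S$ is strongly $F$-regular if a $p^{-d}$-linear map sends some $c$ to $1$, where $S[c^{-1}]$ is regular. This property is local, is unaffected by taking a product with a smooth variety, and implies that $S$ is normal and Cohen-Macaulay \cite{HH}.
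\item[(F4)] On a split variety, the non-strongly $F$-regular locus is closed, being cut out by the test ideal. The ideal of each of its irreducible components is preserved by every locally defined $p^{-d}$-linear map \cite{Sch}.
\end{itemize}

\subsection{The affine flag variety}

Let $\bI\subset G[\![z]\!]$ be the preimage of $B$ under evaluation at $0$. Let $\bU^-\subset\bI^-\subset G[z^{-1}]$ be the preimages of $N^-\subset B^-$ under evaluation at $\infty$. In $\Fl:=G(\!(z)\!)/\bI$ we have the cells $C_x=\bI x\bI/\bI$ and $C^x=\bI^-x\bI/\bI$, with closures $\Fl_x$ and $\Fl^x$. The group $\bU^-\cap x\bU^-x^{-1}$ acts simply transitively on the ind-scheme $C^x$. Put
$$R(x,y):=C^x\cap C_y\ \subset\ Y(x,y):=C^x\cap\Fl_y\ \subset\ \Fl^x_y:=\Fl^x\cap\Fl_y .$$
For $u\in W$ and regular dominant $\mu\in Q^\vee$, we have
\begin{equation}\label{length}
\ell(ut_{-\mu})=\ell(u)+2\pr\mu\rho .
\end{equation}

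\begin{thm}[Mathieu \cite{Mat}, Faltings \cite{Fal}; cf. \cite{KL,KWY,KS}]\label{affine}
In every characteristic:
\begin{enumerate}
\item $\Fl_y$ is normal, and its Bott-Samelson resolutions $f$ satisfy $Rf_*\cO=\cO$;
\item there is a $T$-equivariant isomorphism $xC^e\cong C_x\times C^x$ that takes $xC^e\cap R(x',y)$ to $R(x',x)\times R(x,y)$, for all $x',y$;
\item in characteristic $p$, the variety $\Fl_y$ has a splitting $\varphi_y$ that is compatible with its Schubert subvarieties, and $\dv\varphi_y$ is $p-1$ times the reduced complement of $R(e,y)$. \hfill$\Box$
\end{enumerate}
\end{thm}

Part 2) is the two-sided Kazhdan-Lusztig lemma, and the splitting in 3) is recalled in the proof of \cite[Proposition 5.3]{KS}. By 1) and 2), $R(x,y)$ is nonempty exactly when $x\le y$. It is then smooth and irreducible of dimension $\ell(y)-\ell(x)$, it is dense in $\Fl^x_y$, and $Y(x,y)$ is a normal affine variety. The $T$-character of $k[Y(x,y)]$ is computed by localization on a Bott-Samelson resolution, that is, by Demazure operators \cite{Kum}. So it does not depend on $k$.

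\begin{lem}\label{affsplit}
The splitting $\varphi_y$ is $T$-invariant and compatible with $\Fl^x_{y'}$ for all $x\le y'\le y$. The induced splitting of $\Fl^x_y$ has no zero on $R(x,y)$.
\end{lem}

\begin{proof}
Invariance follows from (F2). If $\ell(x)=1$, then $\Fl^x_y$ is a component of $\dv\varphi_y$. If $\ell(x)\ge2$, then $x$ covers two distinct elements $x_1,x_2$, and by dimension $\Fl^x_y$ is a component of $\Fl^{x_1}_y\cap\Fl^{x_2}_y$. Induction and (F1) give the compatibility.

The last assertion holds for $x=e$. Let $x$ cover $x'$. By Theorem \ref{affine} 2), $R(x,y)$ has a neighborhood in $\Fl^{x'}_y$ of the form $\mathbb A^1\times R(x,y)$, in which the complement of $R(x,y)$ lies in $R(x',y)$. By induction and (F2), the splitting has divisor exactly $(p-1)R(x,y)$ there. Its residue along $R(x,y)$, which is the induced splitting, therefore has no zero.
\end{proof}

\section{Semi-infinite Richardson varieties}\label{sec:R}

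In this section, the characteristic is arbitrary.

Let $\sQ$ be the set of $\psi=(\psi_i)\in\prod\P(V_i\otimes k[z,z^{-1}])$ that define a $k(z)$-point of $X$. That point extends to a map $f:\P^1\to X$. For $\beta\in Q^\vee_+$, those $\psi$ with each $\psi_i$ a polynomial of degree at most $\beta_i$ form a projective variety $\sQ(\beta)$. We view $\psi_i$ as a section of $V_i\otimes\cO_{\P^1}(\beta_i)$, so that $G\times SL_2$ acts on $\sQ(\beta)$. A \emph{defect} of $\psi$ is a zero of some $\psi_i$. The points without defects are the maps of degree $\beta$.

The \emph{shift} by $\gamma\in Q^\vee$ multiplies each $\psi_i$ by $z^{\gamma_i}$. We regard $\sQ$ as the inductive limit of the shifts of the varieties $\sQ(\beta)$. The line bundle $\cO(\lambda)$ is defined by letting $\cO(\varpi_i)$ be the $i$-th $\cO(1)$. We define $\mathsf w(\psi),\mathsf v(\psi)\in\Wa$ as follows:
\begin{itemize}
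\item $\mathsf w(\psi)=ut_\gamma$ if each $\psi_i$ has lowest exponent $\gamma_i$ and $f(0)\in BuB/B$;
\item $\mathsf v(\psi)=ut_\gamma$ if each $\psi_i$ has highest exponent $\gamma_i$ and $f(\infty)\in B^-uB/B$.
\end{itemize}
Put $\bO(v,w):=\{\psi\mid\mathsf v(\psi)=v,\ \mathsf w(\psi)=w\}$. Let $M(v,w)\subset\bO(v,w)$ be the open subset of points with no defect in $\P^1\setminus\{0,\infty\}$. The \emph{Richardson variety} $\sQ(v,w)$ is the closure of $M(v,w)$.

A shift multiplies $v$ and $w$ on the right by $t_\gamma$. The automorphism $\theta:\psi(z)\mapsto\dot w_0\psi(z^{-1})$ maps $M(v,w)$ onto $M(\theta w,\theta v)$, where $\theta(ut_\gamma):=w_0ut_{-\gamma}$.

The $T$-fixed points of $\sQ$ are the $\psi_x:=(\dot x\bv_i)_i$ for $x\in\Wa$. Let $\sigma_{x,i}$ be the section of $\cO(\varpi_i)$ given by the coefficient of $\dot x\bv_i$. Put $\sigma_x:=\prod_i\sigma_{x,i}$ and $\sigma_x^\lambda:=\prod_i\sigma_{x,i}^{\pr{\alpha_i^\vee}\lambda}$.

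The next proof uses the standard coordinates on zastava spaces (cf. \cite{FM,BF}).

\begin{lem}\label{mono}
Suppose that at each point of $\P^1$ at most one component of $\psi\in\sQ(\beta)$ vanishes. Then $\sQ(\beta)$ is smooth at $\psi$. Moreover, the maps are dense in $\sQ(\beta)$.
\end{lem}

\begin{proof}
Let $a_i$ be the coefficient of $\bv_i$ in $\psi_i$. After a general translation by $G\times SL_2$, there is no defect at $\infty$, we have $f(\infty)\in N^-B/B$, and the $a_i$ are pairwise coprime. For the last point, note that a general translate of $f(\P^1)$ misses a given subset of codimension two, and that we may assume $f$ sends all defects into $N^-B/B$.

These conditions define an open subset $N^-\times Z$ of $\sQ(\beta)$, where $Z$ is given by $f(\infty)=B/B$. On $Z$, normalize $a_i$ to be monic of degree $\beta_i$. Let $y_i$ be the root subgroup of $-\alpha_i$, write $y_i(c)\bv_i=\bv_i+c\bv_i'$, and let $b_i$ be the coefficient of $\bv'_i$ in $\psi_i$. Then $\deg b_i<\beta_i$. Let $Z'$ be the smooth affine variety of all such tuples $(a_i,b_i)_i$ with pairwise coprime $a_i$. We show that $Z\to Z'$ is an isomorphism.

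Put $g_i:=y_i(b_i/a_i)$. Let $U_i\subset\P^1$ be the complement of the zeros of the $a_j$ with $j\ne i$; these sets cover $\P^1$. The coefficient of $\bv_i'$ in $n\bv_i$ is a homomorphism $\chi_i:N^-\to\mathbb G_a$. Its kernel is the big cell of $G/P_i$, where $P_i$ is the minimal parabolic subgroup. So the kernel is embedded as a closed subvariety by $n\mapsto(n\bv_j)_{j\ne i}$.

For $\psi\in Z$, write $\psi_j=a_jn\bv_j$ with $n\in N^-(k(z))$ and $n(\infty)=1$. Then $ng_i^{-1}\in\ker\chi_i$, and $ng_i^{-1}\bv_j=\psi_j/a_j$ for $j\neq i$. Hence
\begin{equation}\label{glue}
ng_i^{-1}\text{ is regular on }U_i\text{ for every }i.
\end{equation}
This condition and $n(\infty)=1$ determine $n$. So $Z\to Z'$ is injective.

Conversely, the cocycle $g_ig_j^{-1}$ defines an $N^-$-torsor on $\P^1\times Z'$, which is trivial since $H^1(\P^1\times Z',\cO)=0$. So there is an $n$, depending algebraically on the point of $Z'$, with \eqref{glue} and $n(\infty)=1$. On $U_i$ we have
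$$a_jn\bv_j=ng_i^{-1}(a_j\bv_j+\delta_{ij}b_i\bv_i').$$
Thus $a_jn\bv_j$ is a polynomial with leading term $z^{\beta_j}\bv_j$. The function $\chi_j(n)-b_j/a_j$ is regular on $\P^1$ and vanishes at $\infty$, so it is zero. We have constructed a section of $Z\to Z'$, and so $Z\cong Z'$.

The last display also shows that a point of $Z$ is a map when $a_i$ and $b_i$ are coprime for all $i$. So our $\psi$ is a limit of maps. Finally, any point with a defect comes from some $\sQ(\beta-\alpha_i^\vee)$ by multiplying the $i$-th component by a linear form. By induction on $\beta$, it is a limit of points obtained in this way from maps, and such points satisfy the hypothesis of the lemma.
\end{proof}

\begin{lem}\label{bundle}
Let $v=u't_{\gamma'}$, $w=ut_\gamma$ and $\beta=\gamma'-\gamma$. If $\bO(v,w)\ne\emptyset$, then $\beta\in Q^\vee_+$, and $G\times^H\bO(v,w)$ is open in a Zariski locally trivial bundle of affine spaces over an open subset of $\sQ(\beta)$. In particular, $M(v,w)$ is dense in $\bO(v,w)$.
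\end{lem}

\begin{proof}
After a shift, $\bO(v,w)$ lies in the open subset $\sQ(\beta)^\circ$ of points with no defect at $0$ or $\infty$. Consider the triples $(\psi,b_0,b_\infty)\in\sQ(\beta)^\circ\times G/B\times G/B^-$ with
$$(b_0,f(0))\in G\cdot(B,uB),\qquad(b_\infty,f(\infty))\in G\cdot(B^-,u'B).$$
They form a bundle over $\sQ(\beta)^\circ$ whose fiber is a product of two Schubert cells. The open subset where $b_0$ and $b_\infty$ are opposite maps equivariantly to $G/H$, with fiber $\bO(v,w)$. The density follows from Lemma \ref{mono}.
\end{proof}

Let $\mu\in Q^\vee$ be regular dominant, and write $t:=t_{-\mu}$. Suppose that $h\in G[z^{-1}]\cap t\bI t^{-1}$. Then $h\bv_i$ lies in $V_i[z^{-1}]$ and in $k\bv_i+zV_i[\![z]\!]$, so $h\in H\cdot N[z^{-1}]$. Therefore
$$\pi:\ G[z^{-1}]t\bI/\bI=\bigsqcup_{v\in W}C^{vt}\longrightarrow\sQ,\qquad ht\bI\mapsto(h\bv_i)_i$$
is well defined. It is $G\times\Gm$-equivariant, and $\mathsf v\circ\pi=v$ on $C^{vt}$. It is a morphism, as one sees on the open cover by the $W$-translates of $C^t$.

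\begin{prop}\label{compare}
Let $v\in W$ and $w=ut_\gamma\in\Wa$. For $\mu\gg0$, the map $\pi$ restricts to an isomorphism $R(vt,wt)\cong M(v,w)$.
\end{prop}

\begin{proof}
Take $\mu$ and $\mu-\gamma$ regular dominant, and put $N_\mu:=tN[\![z]\!]t^{-1}$. A check on root subgroups, together with the Iwahori factorization of $\bI$, gives
\begin{equation}\label{deep}
\bI wt\bI=\bI wN_\mu t,\qquad N[\![z]\!]\subset N_\mu,\qquad w^{-1}\bI w\cap N(\!(z)\!)\subset N_\mu.
\end{equation}
If $ht\bI\in R(vt,wt)$, then $h\in\bI wN_\mu$, so $\mathsf w(\pi(ht\bI))=w$. There is no defect outside $0$, because $h\in G[z^{-1}]$. So $\pi$ maps $R(vt,wt)$ into $M(v,w)$.

Suppose that $ht\bI$ and $h't\bI$ in $R(vt,wt)$ have the same image. After multiplying $h'$ by an element of $H$, we have $h'=hn$ with $n\in N[z^{-1}]$. Write $h=jwm$ and $h'=j'wm'$ with $j,j'\in\bI$ and $m,m'\in N_\mu$. Then $mnm'^{-1}=w^{-1}j^{-1}j'w$ lies in $N_\mu$ by \eqref{deep}. So $n\in N_\mu$, and $h't\bI=ht\bI$.

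It remains to construct local sections. Let $\Spec A\subset M(v,w)$ be an open subset on which the $\cO(\varpi_i)$ are trivial. The universal $\psi$ is an $A[z^{-1}]$-point of $G/N$; lift it to $h\in G(A[z^{-1}])$. Likewise $(z^{-\gamma_i}\psi_i)_i$ lifts to $g\in G(A[\![z]\!])$. As $g(0)\in(BuB)(A)$, we may multiply $g$ on the right by an element of $N(A)$ and assume that $g=j\dot u$ with $j\in\bI(A)$. Then $h=jwn$ with $n\in N(A(\!(z)\!))$.

Write $n=n_+n_-$ with $n_+\in N(A[\![z]\!])$ and $n_-\in N(A[z^{-1}])$. The point $hn_-^{-1}t\bI$ lies in $C_{wt}$ by \eqref{deep}, and in $C^{vt}$ since $\mathsf v(\psi)=v$. It maps to $\psi$.
\end{proof}

Define $v\preceq w$ to mean $M(v,w)\ne\emptyset$. By Proposition \ref{compare} and a shift, this is equivalent to $vt_{-\mu}\le wt_{-\mu}$ for $\mu\gg0$. So $\preceq$ is Lusztig's generic order \cite{Lus}, and it does not depend on $k$. It is reversed by $\theta$, and its intervals $[v,w]$ are finite by Lemma \ref{bundle}.

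\begin{prop}\label{strata}
For $v\preceq w$, the variety $\sQ(v,w)$ is irreducible of dimension $\ell^{\infty/2}(w)-\ell^{\infty/2}(v)$, and
$$\sQ(v,w)=\bigsqcup_{v\preceq v'\preceq w'\preceq w}\bO(v',w').$$
\end{prop}

\begin{proof}
The first assertion follows from Proposition \ref{compare} and \eqref{length}.

Let $v\preceq v'\preceq w'\preceq w$, and assume $v\in W$ after a shift. Since $R(vt,w't)\subset Y(vt,wt)$, applying $\pi$ gives $M(v,w')\subset\sQ(v,w)$. Using $\theta$, we get $M(v',w')\subset\sQ(v,w')$ in the same way. Lemma \ref{bundle} now gives the inclusion $\supset$.

For the other inclusion, let $A=k[\![s]\!]$, and let $\psi$ be an $A$-point of $\sQ(v,w)$ with generic point in $M(v,w)$. Suppose that its special point has $\mathsf w=w'$. In $A(\!(z)\!)$, the ideal generated by the coordinates of $\psi_i$ contains a power of $s$, and is the unit ideal modulo $s$. So it is the unit ideal, and $\psi$ lifts to $g\in G(A(\!(z)\!))$.

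As in the previous proof, $g$ lies in $\bI wN(\!(z)\!)$ at the geometric generic point, and in $\bI w'N(\!(z)\!)$ at the special point. Any given element of $N(\!(z)\!)$ lies in $N_\mu$ for $\mu\gg0$. So the $A$-point $gt\bI$ of $\Fl$ specializes from $C_{wt}$ to $C_{w't}$, and $w'\preceq w$. The statement for $\mathsf v$ follows by $\theta$.
\end{proof}

In particular, $\sQ(\beta)=\sQ(t_\beta,w_0)$, and an intersection of Richardson varieties is a union of Richardson varieties. Define the \emph{slices}
$$Z^-(v,w):=\{\psi\in\sQ(v,w)\mid\mathsf v(\psi)=v\},\quad Z^+(v,w):=\{\psi\in\sQ(v,w)\mid\mathsf w(\psi)=w\}.$$
They are the affine open subsets $\{\sigma_v\ne0\}$ and $\{\sigma_w\ne0\}$, because an extremal Pl\"ucker coordinate cuts out the boundary of a Schubert variety of $X$.

For $v\in W$ and $\mu\gg0$, we have a birational morphism $\pi:Y(vt,wt)\to Z^-(v,w)$. Grade both coordinate rings by loop rotation, so that a coefficient of $z^{-n}$ has degree $n$. The next proof follows \cite[\S2]{BF}.

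\begin{prop}\label{approx}
The inclusion $k[Z^-(v,w)]\subset k[Y(vt,wt)]$ is an equality in degrees at most $m(\mu):=\min_i\pr\mu{\alpha_i}$. Consequently, all slices $Z^\pm(v,w)$ are normal, and the $T$-characters of their coordinate rings do not depend on $k$.
\end{prop}

\begin{proof}
Let $A=k[Y(vt,wt)]$. The universal point is $\dot vht\bI$ with $h\in G(A[z^{-1}])\cap t\,\bU^-(A)t^{-1}$, and the coefficients of the matrix entries of $h$ generate $A$.

The element $t^{-1}ht$ has a Gauss decomposition over $A[\![z^{-1}]\!]$ whose factors in $H$ and $N$ are trivial modulo $z^{-1}$. Conjugating back by $t$, we get $h=bn$, where $n\in N(A[\![z^{-1}]\!])$ is trivial modulo $z^{-m(\mu)-1}$ and $b\in B^-(A[\![z^{-1}]\!])$. Moreover, $b(\infty)\in N^-$.

Since $\psi_i=\dot vb\bv_i$, the coefficients of $b$ are polynomials in those of $\psi$, normalized by $\sigma_{v,i}=1$. So all generators of $A$ of degree at most $m(\mu)$ lie in $k[Z^-(v,w)]$. This proves the first assertion.

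A homogeneous element of the normalization of $k[Z^-(v,w)]$ lies in the normal ring $k[Y(vt,wt)]$ for all $\mu\gg0$. Taking $m(\mu)$ larger than its degree, we see that it lies in $k[Z^-(v,w)]$. Likewise, the character of $k[Z^-(v,w)]$ is the limit of those of the $k[Y(vt,wt)]$. The remaining slices are obtained by shifts and $\theta$.
\end{proof}

\section{Frobenius splitting and local structure}\label{sec:split}

In \S\S\ref{sec:split}--\ref{sec:SMT}, we assume that $\mathrm{char}\,k=p>0$. The case $p=2$ is allowed.

\begin{thm}[cf. \cite{Kat21} for $p\neq2$]\label{split}
The variety $\sQ(\beta)$ is normal, and has a splitting that is compatible with all its Richardson subvarieties.
\end{thm}

\begin{proof}
We work with the shift $Q:=\sQ(e,w)$, where $w=w_0t_{-\beta}$. Put $Z:=Z^-(e,w)$ and $Y:=Y(t,wt)$. The $G\times SL_2$-translates of $Z$ cover $Q$, so $Q$ is normal by Proposition \ref{approx}. The points with a defect at a given point of $\P^1$ come from the varieties $\sQ(\beta-\alpha_i^\vee)$, so they have codimension at least two.

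\smallskip\emph{Construction.} The open sets $\dot uZ$, for $u\in W$, cover the set of points with no defect at $\infty$. By \eqref{length}, $\Fl^t_{wt}$ is $G$-stable, so each $\dot uY$ is open in it. Lemma \ref{affsplit} gives a splitting $\varphi$ of $k[\dot uY]$. It sends degree $n$ to degree $n/p$, or to zero if $p\nmid n$.

As a module over its $p$-th powers, $k[\dot uZ]$ has finitely many homogeneous generators, and we choose them independently of $\mu$. Fix $\mu\gg0$ such that $m(\mu)$ exceeds their degrees. By Proposition \ref{approx}, $\varphi$ maps these generators into $k[\dot uZ]$. Hence it preserves $k[\dot uZ]$. By (F2), we obtain a splitting $\varphi$ of $Q$.

Let $v\in W$ and $v\preceq w'\preceq w$. By Proposition \ref{compare}, the ideal of $\sQ(v,w')$ in $k[\dot uZ]$ is the contraction of the ideal of $\Fl^{vt}_{w't}$ in $k[\dot uY]$. So
\begin{equation}\label{half}
\varphi\text{ is compatible with }\sQ(v,w')\text{ whenever }v\in W.
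\end{equation}
By Proposition \ref{compare} and Lemma \ref{affsplit}, $\varphi$ has no zero on $M(e,w)$.

\smallskip\emph{Symmetry.} Away from defects at $0$, the divisor $D_i:=\dv\sigma_{w,i}$ is the pullback of a Schubert divisor by the $G$-equivariant fibration $\psi\mapsto f(0)$. So it is reduced, and equals $\sQ(e,w_0s_it_{-\beta})$. Similarly, $D_i':=\dv\sigma_{e,i}$ equals $\sQ(s_i,w)$.

The complement of $M(e,w)$ is the union of the $D_i$, the $D'_i$, and the closed set $\partial$ of points having a defect. By \eqref{half} and (F2),
\begin{equation}\label{divphi}
\dv\varphi=(p-1)\sum_i(D_i+D_i')+\Delta,\qquad\mathrm{Supp}\,\Delta\subset\partial.
\end{equation}
The connected group $G\times SL_2$ preserves $\partial$, and hence each of its components. The composite $\theta'$ of $\theta$ with the shift by $-\beta$ is given by an element of this group, and it exchanges $D_i$ and $D_i'$. So $\theta'$ fixes $\dv\varphi$, and therefore fixes $\varphi$.

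Applying $\theta'$ to the varieties $\sQ(e,w')$ in \eqref{half}, we find that $\varphi$ is compatible with every $\sQ(v',w)\subset Q$. Finally, $\sQ(v',w')=\sQ(v',w)\cap\sQ(e,w')$.
\end{proof}

Every finite collection of Richardson varieties lies in a shift of some $\sQ(\beta)$. So scheme-theoretic intersections of unions of Richardson varieties are reduced.

\begin{prop}\label{product}
Let $v\preceq x\preceq w$. There is a $T$-equivariant isomorphism of formal completions at $\psi_x$
$$\sQ(v,w)^\wedge\cong Z^+(v,x)^\wedge\times Z^-(x,w)^\wedge.$$
It identifies the subschemes $\sQ(v,x)^\wedge$ and $\sQ(x,w)^\wedge$ with the two axes.
\end{prop}

\begin{proof}
Write $x=ut_\gamma$, and let $(A,\mathfrak m)$ be an Artinian local $k$-algebra with residue field $k$. Let $\Gamma$ be the group of tuples $(n,(a_i)_i)$ with
$$n\in(uN^-u^{-1})(A[z^{\pm1}]),\quad n\equiv1\bmod\mathfrak m,\qquad a_i\in(1+\mathfrak m[z^{\pm1}])/(1+\mathfrak m).$$
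Let $\Gamma^+$ be the subgroup with $n\in\bI(A)$ and $a_i\in1+z\mathfrak m[z]$. Let $\Gamma^-$ be the subgroup with $n\in\bI^-(A)$ and $a_i\in1+z^{-1}\mathfrak m[z^{-1}]$. By induction on the length of $A$, every element of $\Gamma$ factors uniquely in $\Gamma^+\Gamma^-$, and uniquely in $\Gamma^-\Gamma^+$.

The rule $\psi_i\mapsto a_in\psi_i$ defines an action of $\Gamma$ on the $A$-points of $\sQ$ lying over $\psi_x$. Indeed, take $a_i$ with constant coefficient $1$. Then $(n,(a_i))$ is an $A$-point of a finite-dimensional affine space of such tuples, whose $k$-points map $\sQ$ to itself. Since this affine space and the pieces of $\sQ$ are reduced, the same holds for $A$-points.

The same argument shows that $\Gamma^+$ preserves the ind-variety $\sQ_w:=\{\mathsf w\preceq w\}$, and that $\Gamma^-$ preserves $\sQ^v:=\{\mathsf v\succeq v\}$. By Theorem \ref{split}, $\sQ^v\cap\sQ_w=\sQ(v,w)$ also on $A$-points, for any $v\preceq w$.

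The action of $\Gamma$ is simply transitive. Indeed, the coefficient of $\dot u\bv_i$ in $\psi_i$ is a unit of $A[z^{\pm1}]$, so $\psi$ defines an $A[z^{\pm1}]$-point of the cell $uN^-B/B$. If $\psi$ is a point of $\sQ^x$, then it is a point of some $Z^-(x,w')$, and the resulting tuple lies in $\Gamma^-$. So the $A$-points of $\sQ^x$ over $\psi_x$ form the orbit $\Gamma^-\psi_x$. Similarly, those of $\sQ_x$ form $\Gamma^+\psi_x$.

Now write $\psi=g^+g^-\psi_x=h^-h^+\psi_x$ with $g^\pm,h^\pm\in\Gamma^\pm$. The pair $(h^+,g^-)$ determines $\psi$ and can be arbitrary, by unique factorization in $(h^-)^{-1}g^+=h^+(g^-)^{-1}$. We have $\psi\in\sQ_w$ if and only if $g^-\psi_x\in\sQ(x,w)$. We have $\psi\in\sQ^v$ if and only if $h^+\psi_x\in\sQ(v,x)$. So $\psi\mapsto(h^+\psi_x,g^-\psi_x)$ is the required isomorphism.
\end{proof}

\begin{cor}\label{normal}
Every $\sQ(v,w)$ is normal.
\end{cor}

\begin{proof}
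The non-normal locus is closed and $T$-stable. If it is nonempty, it contains some $\psi_x$. This contradicts Propositions \ref{approx} and \ref{product}.
\end{proof}

\section{$F$-regularity and vanishing}\label{sec:main}

\begin{prop}\label{key}
The local rings of $\sQ(\beta)$ are strongly $F$-regular.
\end{prop}

\begin{proof}
Keep the notation $Q$, $w$, $\varphi$ of the proof of Theorem \ref{split}. Suppose that $K$ is an irreducible component of the non-strongly $F$-regular locus. It is stable under the connected group $G\times SL_2$, and it consists of singular points. By Lemma \ref{mono} and irreducibility, there are $i\ne j$ such that $\psi_i$ and $\psi_j$ have a common zero for all $\psi\in K$.

Thus the variety $\{(\psi,y)\in K\times\P^1\mid\psi_i(y)=\psi_j(y)=0\}$ surjects onto $K$. Its fibers over $\P^1$ are permuted transitively by $SL_2$. So the fiber over $0$ is nonempty, of dimension at least $\dim K-1$. Both $\sigma_{w,i}$ and $\sigma_{w,j}$ vanish on this fiber. On the other hand, $c:=\sigma_{w,i}\sigma_{w,j}$ is not identically zero on $K$, because $K$ is $G\times SL_2$-stable.

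Hence $K$ has a point $\eta$ of codimension one such that, after trivializing the line bundles, $c\in\mathfrak m^2$ in the local ring $(A,\mathfrak m):=\cO_{K,\eta}$.

By \eqref{divphi} and (F2), $\varphi_d(s):=\varphi^d(s/c^{p^d-1})$ is a regular $p^{-d}$-linear map near $\eta$. By (F4), it induces such a map on $A$, and $\varphi_d(c^{p^d-1})=1$.

The ring $A$ has dimension one and infinite residue field. So there are $a\in\mathfrak m$ and $n_0$ with $\mathfrak m^{n+n_0}\subset(a^n)$ for all $n$. For $d\gg0$ we get
$$c^{p^d-1}\in\mathfrak m^{2p^d-2}\subset(a^{p^d}).$$
Then $1=\varphi_d(c^{p^d-1})\in(a)$, which is absurd.
\end{proof}

\begin{thm}\label{Freg}
The variety $\sQ(v,w)$ is globally $F$-regular, and $S(v,w)$ is strongly $F$-regular. In particular, both are normal and Cohen-Macaulay.
\end{thm}

\begin{proof}
The variety $\sQ(v,w)$ is normal by Corollary \ref{normal}. Let $C:=\dv(\sigma_v\sigma_w)$. Its components are Richardson varieties, so $\cO\to F^d_*\cO(C)$ splits for $d\gg0$, by Theorem \ref{split} and (F2). The complement of $C$ is the affine variety $\bO(v,w)$. It is strongly $F$-regular by Lemma \ref{bundle} and Proposition \ref{key}. Now (F3) gives the first assertion.

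The second follows by a standard argument (cf. \cite{Has}). The domain $S=S(v,w)=\bigoplus S_\lambda$ is finitely generated, since the $\cO(\varpi_i)$ are globally generated. Choose a nonzero $c\in S_\nu$ with $S[c^{-1}]$ regular. Choose $d$ with $p^d>\pr{\alpha_i^\vee}\nu$ for all $i$, and a map $F^d_*\cO(\nu)\to\cO$ that sends $c$ to $1$. It induces maps $S_{p^d\lambda+\nu}\to S_\lambda$, which we extend by zero to the other degrees. The result is $p^{-d}$-linear, because $p^d\lambda+\nu\in\Lambda_+$ forces $\lambda\in\Lambda_+$. Apply (F3).
\end{proof}

\begin{prop}\label{vanish}
Let $\lambda\in\Lambda_+$, and let $Y\subset\sQ(v,w)$ be a possibly empty union of Richardson varieties. Assume one of the following:
\begin{enumerate}
\item $\lambda$ is strictly dominant;
\item all components of $Y$ have the form $\sQ(x,w)$, or all have the form $\sQ(v,x)$.
\end{enumerate}
Then $H^{>0}(\sQ(v,w),\cI_Y(\lambda))=0$. In particular, $H^{>0}(\sQ(v,w),\cO(\lambda))=0$, and sections of $\cO(\lambda)$ on $Y$, or on any one Richardson subvariety, extend to $\sQ(v,w)$.
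\end{prop}

\begin{proof}
In case 1), $\varphi^d$ makes $\cI_Y(\lambda)$ a direct summand of $F^d_*\cI_Y(p^d\lambda)$, and Serre vanishing applies.

In case 2), by symmetry we may assume that the components are of the form $\sQ(x,w)$. By Serre vanishing on a product of projective spaces, there is an $m$ with $H^{>0}(\cI_Y(\nu+m\rho))=0$ for all $\nu\in\Lambda_+$. Put $c:=\sigma_w^m$. For $d\gg0$, the map $s\mapsto\varphi^d(s/c)$ is regular by (F2). It preserves the ideal of $Y$, since $c$ vanishes on no component of $Y$. So $\cI_Y(\lambda)$ is a direct summand of $F^d_*\cI_Y(p^d\lambda+m\rho)$.

For the last assertion, restrict in two steps along $\sQ(v',w')\subset\sQ(v',w)\subset\sQ(v,w)$.
\end{proof}

\section{Characters and standard monomials}\label{sec:SMT}

Fix $v\preceq w$, and write $S=\bigoplus S_\lambda$ for $S(v,w)$.

Combine $-2\rho^\vee$ with a large multiple of loop rotation to obtain a cocharacter $\xi$ of $T$ under which every $\psi\in\sQ(v,w)$ flows to $\psi_{\mathsf v(\psi)}$ in one direction and to $\psi_{\mathsf w(\psi)}$ in the other. In this section, ``degree'' means $\xi$-weight. We choose the sign so that, for $x\in[v,w]$, the ring $k[Z^-(x,w)]$ is positively graded and $k[Z^+(v,x)]$ is negatively graded, both with $k$ in degree zero. Their $T$-characters are then rational functions on $T$.

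We form matrices indexed by $[v,w]$, whose $(x,y)$-entry is zero unless $x\preceq y$:
$$\zeta_{x,y}:=1,\qquad\mathsf A_{x,y}:=\ch k[Z^+(x,y)],\qquad\mathsf B_{x,y}:=\ch k[Z^-(x,y)],$$
$$\mathsf F(\lambda)_{x,y}:=\sum_i(-1)^i\,\ch H^i(\sQ(x,y),\cO(\lambda)).$$
Let $\mathsf E(\lambda)$ be the diagonal matrix whose $x$-th entry is the $T$-character of $\sigma_x^\lambda$. The matrix $\mathsf B$ is unitriangular. By Proposition \ref{approx}, its entries are limits of characters of Kazhdan-Lusztig slices, and do not depend on $k$.

\begin{thm}\label{char}
For $\lambda\in\Lambda$, we have $\mathsf F(\lambda)=\zeta\,\mathsf B^{-1}\mathsf E(\lambda)\,\mathsf B$. In particular, $\mathsf F(\lambda)$ does not depend on $p$. The matrices $\mathsf G(\lambda):=\zeta^{-1}\mathsf F(\lambda)$ satisfy
\begin{equation}\label{Chev}
\mathsf G(\lambda+\nu)=\mathsf G(\nu)\mathsf G(\lambda),\qquad\mathsf F(\lambda+\nu)=\mathsf F(\nu)\mathsf G(\lambda).
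\end{equation}
\end{thm}

\begin{proof}
By Proposition \ref{product}, $T$ has no zero weight on the Zariski tangent space at a fixed point. In this situation, the localization theorem \cite{BFQ,Tho} expresses the Euler characteristic as a sum over fixed points. Each term is the character of the fiber, times the character of the associated graded local ring read as a rational function.

By Proposition \ref{product}, this sum says that $\mathsf F(\lambda)=\mathsf A\,\mathsf E(\lambda)\,\mathsf B$. Proposition \ref{vanish} gives $\mathsf F(0)=\zeta$, so $\mathsf A=\zeta\mathsf B^{-1}$. All assertions follow.
\end{proof}

\begin{lem}\label{basis}
Let $\lambda\in\Lambda_+$. There are a basis $\mathbb B(\lambda)$ of $S_\lambda$ consisting of $T$-weight vectors, and a function $\kappa:\mathbb B(\lambda)\to[v,w]$, with the following property. The elements with $x\preceq\kappa(b)$ restrict to a basis of $H^0(\sQ(x,w),\cO(\lambda))$, and the others vanish on $\sQ(x,w)$.

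If $\lambda$ is strictly dominant, we can arrange that there is a second function $\iota\succeq\kappa$ such that the elements with $x\preceq\kappa(b)$ and $\iota(b)\preceq y$ restrict to a basis of $H^0(\sQ(x,y),\cO(\lambda))$, and the others vanish on $\sQ(x,y)$.
\end{lem}

\begin{proof}
For each $x$, choose a weight basis of the sections on $\sQ(x,w)$ that vanish on $\partial_x:=\bigcup_{x'\succ x}\sQ(x',w)$. The union of the $\sQ(x',w)$ with $x'\not\preceq x$ meets $\sQ(x,w)$ scheme-theoretically in $\partial_x$. So each basis element extends by zero to this union. By Proposition \ref{vanish}, it extends further to a weight vector $b\in S_\lambda$. Put $\kappa(b):=x$.

Build up a given $\sQ(x_0,w)$ by adjoining the $\sQ(x,w)$ with $x\succeq x_0$ one at a time, in order of increasing dimension. At each step, restriction to the previous union is surjective. Its kernel has the elements with $\kappa(b)=x$ as a basis. This proves the first assertion.

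For strictly dominant $\lambda$, start instead with the sections on $\sQ(x,y)$ that vanish outside $\bO(x,y)$. Extend them by zero to all Richardson subvarieties that do not contain $\sQ(x,y)$, and put $(\kappa,\iota):=(x,y)$. The same argument applies, by case 1) of Proposition \ref{vanish}.
\end{proof}

By M\"obius inversion, the elements with $\kappa(b)=x$ have total character $\mathsf G(\lambda)_{x,w}$. For strictly dominant $\lambda$, those with $\kappa(b)=x$ and $\iota(b)\preceq y$ have total character $\mathsf G(\lambda)_{x,y}$. Put
$$\mathscr D:=\bigcup_{x\in[v,w]}\sQ(x,w)\times\sQ(v,x).$$
For $0\neq\Phi\in S_\lambda\otimes S_\nu$, let $\mathrm{in}(\Phi)$ be the nonzero component of $\Phi$ whose first tensor factor has the smallest degree.

\begin{lem}\label{initial}
If $\Phi$ is homogeneous and its image in $S_{\lambda+\nu}$ is zero, then $\mathrm{in}(\Phi)$ vanishes on $\mathscr D$.
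\end{lem}

\begin{proof}
Write $\Phi=\sum f\otimes g$ with $f$ and $g$ homogeneous. Fix $x$, and divide the two factors by $\sigma_x^\lambda$ and $\sigma_x^\nu$. Let $(d_1,d_2)$ be the resulting degrees of the two factors of $\mathrm{in}(\Phi)$.

By Proposition \ref{product}, the completed local ring at $\psi_x$ is
$$\prod_{a\ge0\ge b}k[Z^-(x,w)]_a\otimes k[Z^+(v,x)]_b.$$
Denote the components of $f$ in it by $f^{a,b}$. The $(d_1,d_2)$-component of $\sum fg=0$ is a sum of terms $f^{a,b}g^{a',b'}$ with $a+a'=d_1$ and $b+b'=d_2$. In such a term, $a+b=\deg f\ge d_1$, so $0\ge b\ge a'\ge0$. Hence $b=a'=0$.

We conclude that $\sum f^{d_1,0}\otimes g^{0,d_2}=0$. This sum is the restriction of $\mathrm{in}(\Phi)$ to $Z^-(x,w)\times Z^+(v,x)$, which is dense in $\sQ(x,w)\times\sQ(v,x)$.
\end{proof}

\begin{thm}\label{mult}
For all $\lambda,\nu\in\Lambda_+$, the multiplication $S_\lambda\otimes S_\nu\to S_{\lambda+\nu}$ is surjective.
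\end{thm}

\begin{proof}
For each $x$, choose a set $\mathbb B_x$ of weight vectors in $S_\nu$ that restricts to a basis of $H^0(\sQ(v,x),\cO(\nu))$. Call $b\otimes b'$ \emph{standard} if $b\in\mathbb B(\lambda)$ and $b'\in\mathbb B_{\kappa(b)}$.

The standard tensors are linearly independent on $\mathscr D$. Indeed, given a nontrivial combination, let $x$ be maximal among the $\kappa(b)$ that occur. On $\sQ(x,w)\times\sQ(v,x)$, only the terms with $\kappa(b)=x$ survive, and these are independent.

If $\Phi$ is a nontrivial combination of standard tensors, then so is $\mathrm{in}(\Phi)$. By Lemma \ref{initial}, the products $bb'$ of standard tensors are therefore linearly independent in $S_{\lambda+\nu}$. Their total character is
$$\sum_x\mathsf F(\nu)_{v,x}\,\mathsf G(\lambda)_{x,w}=\mathsf F(\lambda+\nu)_{v,w}=\ch S_{\lambda+\nu},$$
by \eqref{Chev} and Proposition \ref{vanish}. So they form a basis.
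\end{proof}

Now let $\lambda$ be strictly dominant. A word $b_1\cdots b_n$ in $\mathbb B(\lambda)$ is \emph{standard} if $\kappa(b_j)\succeq\iota(b_{j+1})$ for all $j<n$.

\begin{thm}\label{Koszul}
The standard words of length $n$ form a basis of $S_{n\lambda}$. The ring $\bigoplus_nS_{n\lambda}$ is Koszul, and the ideal of each Richardson subvariety is generated by a subset of $\mathbb B(\lambda)$.
\end{thm}

\begin{proof}
In the previous proof, take $\nu=\lambda$ and $\mathbb B_x=\{b'\in\mathbb B(\lambda)\mid\iota(b')\preceq x\}$. We see that the standard words of length two form a basis of $S_{2\lambda}$.

Let $bb'$ be non-standard. Then $b\otimes b'$ vanishes on $\mathscr D$. Expand $bb'$ in standard words, and let $\Phi$ be $b\otimes b'$ minus the corresponding combination of standard tensors. By Lemma \ref{initial}, $\mathrm{in}(\Phi)$ vanishes on $\mathscr D$. The standard tensors are independent on $\mathscr D$, so $\mathrm{in}(\Phi)=b\otimes b'$. Thus
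\begin{equation}\label{straight}
bb'\text{ is a combination of standard words }b_1b_2\text{ with }\deg b_1>\deg b.
\end{equation}

Order $\mathbb B(\lambda)$ by refining the degree, and order words lexicographically. Rewriting by \eqref{straight} increases a word, so the process terminates. Hence the standard words span the quadratic algebra defined by the relations \eqref{straight}. By Theorem \ref{mult}, that algebra surjects onto $\bigoplus_nS_{n\lambda}$.

Group the standard words of length $n$ according to the elements $x_j=\kappa(b_j)$. Their total character is
$$\sum_{x_1,\dots,x_n}\mathsf G(\lambda)_{x_n,x_{n-1}}\cdots\mathsf G(\lambda)_{x_2,x_1}\mathsf G(\lambda)_{x_1,w}=(\zeta\,\mathsf G(\lambda)^n)_{v,w}=\ch S_{n\lambda}.$$
So the surjection is an isomorphism, and the standard words form a PBW basis. A quadratic algebra with a PBW basis is Koszul \cite{Pri}.

Finally, let $\sQ(v',w')\subset\sQ(v,w)$. The elements of $\mathbb B(\lambda)$ that do not vanish on it restrict to a basis as in Lemma \ref{basis} for $\sQ(v',w')$. The standard words in these letters restrict to a basis of its section ring. Every other standard word contains a letter that vanishes on $\sQ(v',w')$.
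\end{proof}

\section{Change of characteristic}\label{sec:Z}

In characteristic zero, $\sQ(v,w)$ is defined over $\mathbb Q$. Let $\sQ(v,w)_\Z$ be its closure in the ambient product of projective spaces over $\Z$. This is a flat projective $\Z$-scheme.

\begin{thm}\label{overZ}
For every $k$, we have $\sQ(v,w)_\Z\otimes k=\sQ(v,w)$ as schemes. Theorems \ref{A}, \ref{B} and \ref{char} hold in every characteristic.
\end{thm}

\begin{proof}
The scheme of maps $\P^1\to X$ of a given degree is smooth over $\Z$, since the tangent bundle of $X$ is globally generated. The construction in Lemma \ref{bundle} applies to this scheme over $\Z$. It shows that the $M(v,w)$ are the fibers of a smooth $\Z$-scheme. By flatness, that scheme maps into $\sQ(v,w)_\Z$. So the fiber of $\sQ(v,w)_\Z$ in characteristic $p$ contains $\sQ(v,w)$.

For all but finitely many $p$, this fiber is geometrically integral of the same dimension as $\sQ(v,w)$, so the two coincide. Their Hilbert polynomials for $\cO(\rho)$ are both independent of $p$, by flatness and by Theorem \ref{char}. Hence they coincide for every $p$.

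In positive characteristic, the remaining assertions were proved in \S\S\ref{sec:main}--\ref{sec:SMT}. We now treat characteristic zero. By flatness, Theorem \ref{char} carries over.

By Proposition \ref{vanish} and base change, $H^{>0}(\sQ(v,w)_\Z,\cO(\lambda))=0$ for $\lambda\in\Lambda_+$. Also, $H^0$ is a free $\Z$-module of finite rank whose formation commutes with base change. The multiplication and restriction maps are surjective modulo every $p$, and so are surjective over $\Z$. The same argument gives the generation of the ideals in Theorem \ref{B} in degree one. Koszulness asserts the exactness of certain parts of the bar complex. Each of these is a complex of free $\Z$-modules of finite rank, so exactness modulo $p$ implies exactness in characteristic zero.

Finally, $S(v,w)$ has a finitely generated flat $\Z$-form whose closed fibers are strongly $F$-regular. So it has rational singularities \cite{Smi}, and in particular it is normal and Cohen-Macaulay. The same holds for $\sQ(v,w)$, because an $H$-torsor over it is open in $\Spec S(v,w)$.
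\end{proof}

\begin{cor}\label{limit}
Corollary \ref{C} holds.
\end{cor}

\begin{proof}
Put $S=S(t_\beta,w)$. It is Cohen-Macaulay of dimension $\ell(w)+2\pr\beta\rho+r$. The $H$-torsor
$$\widehat Q:=\Spec_{\sQ(t_\beta,w)}\bigoplus_{\lambda\in\Lambda}\cO(\lambda)$$
is the complement in $\Spec S$ of the union of the zero loci $E_j$ of the spaces $S_{\varpi_j}$.

By Theorem \ref{A} 2), $E_j$ is the spectrum of $\bigoplus_{\pr{\alpha_j^\vee}\lambda=0}S_\lambda$. So its dimension is $r-1$ plus the dimension of the image of $\sQ(t_\beta,w)$ under $\psi\mapsto(\psi_i)_{i\ne j}$. The image of the dense subset $M(t_\beta,w)$ lies in a space of maps $\P^1\to G/P_j$, whose dimension is $\ell(w_0)-1+\pr\beta{2\rho-\alpha_j}$. Hence $E_j$ has codimension at least $c+2$.

The local cohomology of $S$ along $\bigcup_jE_j$ therefore vanishes in degrees at most $c+1$. This gives $H^0(\widehat Q,\cO)=S$, and $H^i(\widehat Q,\cO)=0$ for $1\le i\le c$. Taking the component of weight $\lambda$ proves the assertions at a fixed $\beta$.

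Those $\beta$ for which $c$ is arbitrarily large are cofinal in $Q^\vee_+$, which gives the vanishing in the limit. For $\lambda\in\Lambda_+$, the transition maps are surjective and the characters are independent of $k$. So the character of the limit is the same as over $\C$, where \cite[Theorem A]{Kat18} identifies its dual with $W(\lambda)_w$.
\end{proof}

\end{document}
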